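\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{The orders of the generators of a $(p,q)$-arithmetic hyperbolic lattice in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If an arithmetic lattice in $PSL(2,\IC)$ is generated by two elements of finite order, then these orders lie in $\{2,3,4,5,6,8,10,12\}$, and each value occurs. The case left open by earlier work is that of a generator of order $3$. We prove that no arithmetic lattice is generated by elements of orders $3$ and $p\geq7$, except possibly when $p=8,10$ or $12$. For these three values the invariant trace field has degree at most $10$.
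\end{abstract}

\section{Introduction}

Maclachlan and Martin \cite{MM1} proved that, up to conjugacy, only finitely many arithmetic lattices in $Isom^+(\IH^3)\cong PSL(2,\IC)$ are generated by two elements of finite order. Write $q\leq p$ for the two orders. The following is known about them.
\begin{itemize}
\item If $q\geq6$, then $p=q\in\{6,8,10,12\}$, and each value occurs \cite[Theorem 1.1]{MM2}. The same restriction on $p$ holds if $q=2$ and $p\geq6$, as a subgroup of index at most two is then generated by two elements of order $p$.
\item If one generator has order $4$, the other has order $2,3,4,5$ or $6$, and each value occurs. This is the first assertion of the main theorem of Martin, Salehi and Yamashita \cite{MSY}.
\item If one generator has order $5$, the other has order at most $5$ \cite{Sa}.
\end{itemize}
This leaves $q=3$, where the real conjugates of the parameter are least constrained. We treat that case, and so obtain the restriction on the orders without assuming that a generator has order $4$.

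\begin{theorem}\label{main}
Let $\Gamma$ be an arithmetic lattice in $PSL(2,\IC)$ generated by two elements of finite orders $q\leq p$. Then
\[p,q\in\{2,3,4,5,6,8,10,12\},\]
and no value can be removed from this set. If $p>6$, then $q\in\{2,3,p\}$.
\end{theorem}

The new part is the next theorem, which also covers subgroups of infinite index. Generators are always taken to be primitive, so that an element of order $p$ has trace $b=2\cos(\pi/p)$. This is arranged by passing to a power. Put $\gamma=\tr[f,g]-2$.

\begin{theorem}\label{three}
Let $f$ and $g$ be elements of orders $3$ and $p\geq7$ in an arithmetic lattice. Suppose that $\gamma$ is not real and that $\Gamma=\langle f,g\rangle$ is not the free product $\langle f\rangle*\langle g\rangle$.
\begin{enumerate}
\item If $p\notin\{8,10,12\}$, then, after replacing $g$ by $g^{-1}$ if necessary, $t=\tr fg^{-1}$ is a root of one of the four polynomials below. In each case $\Gamma$ has infinite covolume.
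\item If $p\in\{8,10,12\}$, the invariant trace field $k\Gamma$ has degree at most $10$.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$p$ & type & polynomial for $t$ & $\gamma$\\ \hline
7 & I & $X^2+b^2-2$ & $-1\pm2.012i$\\
18 & I & $X^2+b^2-2$ & $-1\pm2.700i$\\
7 & II & $X^2-(b-1)X+b^2-1$ & $-2.401\pm1.444i$\\
9 & II & $X^2-(b-1)X+b^2-1$ & $-2.440\pm1.529i$\\ \hline
\end{tabular}
\end{center}

The set of orders in Theorem \ref{main} is sharp, but we fall short of determining all the pairs of orders. We expect that $(3,8)$, $(3,10)$ and $(3,12)$ do not occur, and have not proved this. Nor do we enumerate the lattices with orders $(2,3)$ or $(3,3)$.

The strategy is that of \cite{MM2,MSY}: bound the parameter by ping-pong, bound the degree by discriminants, and search. We use a much smaller region for the parameter, obtained by a variant of the arguments of Lyndon and Ullman \cite{LU} and their extension to elliptic generators in \cite{EGMS}. We also estimate discriminants and norms jointly, and take account of primes of small norm. The searches then become short enough to do by hand and to print.

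For groups of infinite covolume, Elzenaar, Martin and Schillewaert \cite{EMS} have announced a classification, and we claim no priority for the four groups above. Their bound on the orders uses triangle subgroups which a lattice need not contain. The structure theorem of \cite{MS} concerns generators of even order.

\section{Total degree bounds}

\subsection{Real points}\label{real}
An arithmetic lattice generated by elliptics of orders at least $3$ with $\gamma$ real has both orders at most $6$; see \cite[\S2.3]{MM2}. From now on $f$ and $g$ are as in Theorem \ref{three}.

\subsection{The standard representation}
Put $\theta=\pi/p$, $c=\cos\theta=b/2$ and $h=\sqrt3\sin\theta$. An irreducible pair is determined up to conjugacy by the traces of $f$, $g$ and $fg$, so we may take
\[f=\begin{pmatrix}1/2&-3/4\\1&1/2\end{pmatrix},\qquad
g=\begin{pmatrix}e^{i\theta}&u\\0&e^{-i\theta}\end{pmatrix}.\]
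Then $t=c-u$ and $\gamma=u^2-h^2$. Inverting $g$ changes the sign of $u$, and complex conjugation preserves the hypotheses. We therefore assume $u=x+iy$ with $x,y>0$.

\subsection{Free products}
Let $\rho(\psi)=(1-\frac34\cos^2\psi)^{1/2}-\frac12\cos\psi$, so that $\rho(\rho+\cos\psi)=\sin^2\psi$.

\begin{lemma}\label{free}
Let $0<\phi-\theta<\phi+\theta\leq\pi/2$. Suppose $\rho_\pm\geq\rho(\phi\pm\theta)$ and $\rho_+\rho_-\geq\cos^2\phi$. If
\[x\cos\phi+y\sin\phi\geq\rho_++\rho_-+c\cos\phi,\]
then $\langle f,g\rangle=\langle f\rangle*\langle g\rangle$.
\end{lemma}
\pf Increasing $\rho_+$, we may assume equality. Put $d_\pm=\rho_\pm+\frac12\cos(\phi\pm\theta)$ and
\[Y_+=\{\re(e^{-i(\phi+\theta)}z)>d_+\},\qquad Y_-=\{\re(e^{-i(\phi-\theta)}z)<-d_-\}.\]
Let $Y=Y_+\cup Y_-$, $S=\IC\setminus\overline Y$ and $\Pi=\IC\setminus\overline{Y_-}$. Since $g(z)=e^{2i\theta}z+e^{i\theta}u$ and $\re(e^{-i\phi}u)=d_++d_-$, we have $g\Pi=Y_+$. Thus $z\in S$ implies $z\in\Pi$ and $g^{-1}z\notin\Pi$. A non-trivial orbit of $g$ is a regular polygon, whose vertices in the half-plane $\Pi$ are consecutive. So each orbit meets $S$ at most once. As $S$ is open, $g^mS\subset Y$ for $0<m<p$.

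Suppose $f(z)=z'$ with $z,z'\in Y$. Then $v=z+\frac12$ and $v'=z'-\frac12$ satisfy $vv'=-1$. Let $\chi=\phi+\theta$ if $z\in Y_+$ and $\chi=\phi-\theta+\pi$ otherwise, and define $\chi'$ from $z'$ in the same way. Then
\[\re(e^{-i\chi}v)\,\re(e^{-i\chi'}v')\leq\tfrac12\bigl(1-\cos(\chi+\chi')\bigr).\]
If $\chi=\chi'$, the left side exceeds $\rho_\pm(\rho_\pm+\cos(\phi\pm\theta))$ and the right side is $\sin^2(\phi\pm\theta)$. Otherwise the left side exceeds $\rho_+\rho_-$ and the right side is $\cos^2\phi$. Both are impossible. Hence the open sets $f^{\pm1}Y$ miss $Y$ and lie in $S$, and the ping-pong lemma applies. \eop

\begin{corollary}\label{region}
Let $\lambda=\sqrt3\,\rho(\arctan\sqrt2+\theta)$ and $w=c+\lambda+1/\lambda$. Then
\begin{equation}\label{line}x+\sqrt2\,y<w.\end{equation}
If $p=7$, then also $x+\sqrt3\,y<3.393$ and $x+y\tan50^\circ<2.982$.
\end{corollary}
\pf Take $\phi=\arctan\sqrt2$, $\rho_+=\rho(\phi+\theta)$ and $\rho_-=\cos^2\phi/\rho_+$. From $\rho(\psi)\leq2/\sqrt3-\cos\psi$ we get $\rho(\phi+\theta)\rho(\phi-\theta)\leq(3c^2-4c+2)/3\leq1/3$, so Lemma \ref{free} applies. For $p=7$ the same choice of $\rho_\pm$ is allowed with $\phi=50^\circ$, and $\rho_\pm=\rho(\phi\pm\theta)$ is allowed with $\phi=60^\circ$. \eop

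Here are upper bounds for $w$.
\begin{center}\small
\begin{tabular}{|c|cccccccc|}\hline
$p$&7&8&9&10&11&12&13&14\\
$w$&3.109&3.096&3.084&3.074&3.066&3.058&3.052&3.047\\ \hline
$p$&15&16&18&20&24&30&36&42\\
$w$&3.042&3.038&3.032&3.027&3.020&3.014&3.010&3.008\\ \hline
\end{tabular}
\end{center}
As $\lambda$ decreases to $1$ with increasing $p$, we have $w<1+\lambda+1/\lambda<3.052$ for all $p\geq17$. Every function of $u$ maximised below increases with $y$, so its maximum is found on the upper boundary of the region of Corollary \ref{region}.

\subsection{Arithmetic restrictions}
Let $L=\IQ(b^2)$, with degree $\mu=\Phi(p)/2$, integers $O_L$ and discriminant $D_L$. Its places correspond to the angles $\theta=\theta_1<\dots<\theta_\mu$ of the form $m\theta$, where $m$ is prime to $2p$, with $0<m<p$ for odd $p$ and $0<m<p/2$ for even $p$. A subscript $j$ means that $\theta$ is replaced by $\theta_j$. For $\xi\in L\cup bL$ put $N(\xi)=\prod_j|\xi_j|$. The absolute norm of $\gamma$ is written $N(\gamma)$.

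We use the following standard facts \cite[Theorem 2.2]{MM2}. The number $t$ is an algebraic integer. The field $k\Gamma=\IQ(\gamma)=L(bt)$ has exactly one complex place. Each real embedding $\sigma$ over the $j$th place of $L$ has $-h_j^2<\sigma(\gamma)<0$.

Put $r=[k\Gamma:L]\geq2$. As $\sigma$ runs over the embeddings above the $j$th place, call the numbers $\sigma(bu)/b_j$ the conjugates of $u$ there. They have the form
\[u,\ \bar u,\ hz_1,\dots,hz_{r-2}\quad(j=1),\qquad h_jz_{j,1},\dots,h_jz_{j,r}\quad(j>1),\]
with every $z$ in $(-1,1)$. Let $a$ be their sum. The corresponding conjugates of $t$ are the roots of
\[P(X)=X^r-AX^{r-1}+BX^{r-2}-\cdots,\qquad A=rc-a.\]
If $p$ is twice a power of a prime $\ell$, then $b^2$ generates a prime ideal of norm $\ell$. Otherwise $b$ is a unit, and we put $\ell=1$. In both cases the algebraic integers in $bL$ form the lattice $M=bO_L$, which is spanned by the numbers $e_m=2\cos m\theta$ with $m$ odd. The coefficients $A,B,\dots$ lie alternately in $M$ and $O_L$. The relative norm of $\gamma$ is $P(c+h)P(c-h)$.

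Let $\cN=|D_{k\Gamma}|/D_L^r$ be the norm of the relative discriminant, and let $\Delta(\cdot)$ be the product of the squared differences of conjugates. The $L$-bases $1,\gamma,\gamma^2,\dots$ and $1,bt,t^2,bt^3,\dots$ consist of integers, so
\begin{equation}\label{bases}
\cN\leq N(\Delta(\gamma)),\qquad \cN\leq\ell^{\lfloor r/2\rfloor}N(\Delta(t)).
\end{equation}
Finally put $H=\prod_{j>1}h_j$. Then $h^2H^2=(3/4)^\mu\delta<3$, where $\delta$ is the prime dividing $p$ if $p$ is a prime power, and $\delta=1$ otherwise.

\subsection{Discriminant bounds}
Odlyzko's unconditional inequality \cite{Od}, with parameter $3$ and its constants rounded down, states that a field of degree $n$ with one complex place has
\begin{equation}\label{odl}
|D|>0.068\cdot28.66^{\,n-2}\prod_{\mathfrak p}\eta(N\mathfrak p),\qquad
\log\eta(N)=4\log N\sum_{m\geq1}\frac{G(\frac m3\log N)}{N^m+1}.
\end{equation}
Here $G(s)=\frac16(2-s)(2+\cos\pi s)+\frac1{2\pi}\sin\pi s\geq0$ on $[0,2]$ and $G=0$ beyond; compare \cite[Table 1]{MSY}. In particular
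\[\eta(2)>4,\quad\eta(3)>2.9,\quad\eta(7)>1.6,\quad\eta(8)>1.5,\quad\eta(9)>1.4.\]
Thus $\cN>\cN_0=0.068\cdot28.66^{r\mu-2}/D_L^r$. In degree $6$ we use the minimal value $|D|\geq92779$ from the same table. The values of $D_L$ needed are these.
\begin{center}\small
\begin{tabular}{|c|ccccccccc|}\hline
$p$&8&10&12&7, 14&9, 18&15, 30&16&20&24\\
$D_L$&8&5&12&49&81&1125&2048&2000&2304\\ \hline
$p$&11, 22&13, 26&21, 42&28&36&17&19&48&60\\
$D_L$&$11^4$&$13^5$&$3^37^5$&$2^67^5$&$2^63^9$&$17^7$&$19^8$&$2^{24}3^4$&$2^83^45^6$\\ \hline
\end{tabular}
\end{center}

Suppose $r=2$. A ramified prime divides the relative discriminant exactly once if it is odd, and at least twice if it is even. The discriminant of a basis has norm $-\cN$ times a square. For an integer generator of odd index that discriminant is a square modulo $4$. This gives Stickelberger's congruence
\begin{equation}\label{stick}\cN\equiv0\ \text{or}\ 3\pmod 4\qquad(r=2).\end{equation}

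\subsection{The bound of Stieltjes and Schur}
Write $V(z)=\prod_{i<k}(z_i-z_k)^2$. The maximum of $V(z)\prod z_i^\alpha(1-z_i)^\beta$ on $[0,1]^r$ is attained at the zeros of a Jacobi polynomial \cite[\S\S6.7, 6.71]{Sz}, and equals
\begin{equation}\label{jac}
\prod_{m=1}^r\frac{m^m(m+\alpha-1)^{m+\alpha-1}(m+\beta-1)^{m+\beta-1}}{(r+m+\alpha+\beta-2)^{r+m+\alpha+\beta-2}}.
\end{equation}
Let $J_r$ be this value for $(\alpha,\beta)=(0,1)$. Then $J_0=J_1=1$, $J_2=4/27$, $J_3=27/12500$ and
\begin{equation}\label{Jr}\frac{J_{r+1}}{J_r}=\frac{r+1}{2\cdot16^r}\Big(1+\frac1{2r+1}\Big)^{2r+1}.\end{equation}
Let $M_{r,\beta}$ be the maximum of $W(z)=V(z)\prod(1-z_i^2)^\beta$ on $[-1,1]^r$. By (\ref{jac}), $M_{2,1/2}=1$, $M_{3,1}=432/3125$ and $M_{4,1/2}=1/16$.

\begin{lemma}\label{mob}
If $s=\sum z_i$, then $W(z)\leq M_{r,\beta}\exp(-(r-1+\beta)s^2/r)$.
\end{lemma}
\pf Put $m=s/r$ and $z_i'=(z_i-m)/(1-mz_i)\in[-1,1]$. Then
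\[W(z)=W(z')\Big((1-m^2)^{-r}\prod(1-mz_i)^2\Big)^{r-1+\beta}.\]
The inequality of the means gives $\prod(1-mz_i)\leq(1-m^2)^r$, and $1-m^2\leq e^{-m^2}$. \eop

\subsection{The possible values of $p$}\label{possible}
Put $R=\max(|u|^2,|\gamma|)<w^2$. The real conjugates of $\gamma$ are $-h_j^2(1-z^2)$, and those at the first place are within $R$ of $\gamma$. Apply (\ref{jac}) in the variables $z^2$ to the first inequality of (\ref{bases}), multiplied by $N(\gamma)$. We obtain
\begin{equation}\label{I}
\cN N(\gamma)\leq16x^2y^2R^{4r-6}\;h^{2(r-2)^2}J_{r-2}\;H^{2r^2}J_r^{\mu-1}.
\end{equation}
Maximising along the line $x+\sqrt2y=w$ gives
\begin{gather*}
16x^2y^2R^{4r-6}\leq C_r(w/3)^{8r-8},\\
C_2=664,\qquad C_3=8.9\cdot10^5,\qquad C_4=2.5\cdot10^9.
\end{gather*}
The maxima are near $3x/w=2.14$, $2.60$ and $2.74$. For $r>4$ take $C_r=3^8C_{r-1}$.

Passing from $r$ to $r+1$ multiplies the right side of (\ref{I}) by at most
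\[\tau_r=w^8h^{4r-6}H^{4r+2}\,(J_{r-1}/J_{r-2})\,(J_{r+1}/J_r)^{\mu-1}.\]
By (\ref{Jr}), $\tau_{r+1}/\tau_r\leq(hH)^45^{-\mu}<1$.

\begin{lemma} We have $\mu\leq6$.\end{lemma}
\pf The value $\mu=7$ does not occur, so suppose $\mu\geq8$. For $r=2$ the right side of (\ref{I}) is at most $\Psi=765H^8(4/27)^{\mu-1}$.

Let $\mu\geq11$. Then $\delta p^2\leq(2\mu+1)^3$. This is checked directly for prime powers and for $p=35,39$, and otherwise follows from the elementary bound $\Phi(p)>p^{2/3}$ for $p>42$. Hence $H^2\leq(3/4)^\mu(2\mu+1)^3/29.39<17.5$ and $\Psi<1$.

The values $8\leq\mu\leq10$ arise for
\[p=17,19,25,27,32,33,34,38,40,44,48,50,54,60,66.\]
Here $H^2<17.6$, and $\Psi<3$ unless $p=17,19,48,60$. For these four, $\Psi<96,17,5,27$ while $\cN_0>101,48,9,163$ respectively. With (\ref{stick}) this excludes $r=2$.

In all cases $\Psi<96$ and $\tau_2<10^{-3}$, which excludes $r\geq3$. \eop

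For the remaining $p$ we evaluate (\ref{I}) at the degree $r_0$ below.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$p$&$r_0$&right side of (\ref{I}) is below&$\cN_0$ exceeds\\ \hline
$8,10,12$&6&$2\cdot10^6$&$8\cdot10^6$\\
$7$&5&$5\cdot10^7$&$2\cdot10^9$\\
$9,14,18$&4&$7\cdot10^4$&$5\cdot10^5$\\
$16,24,30$&4&$60$&$6\cdot10^5$\\
$15,20$&3&$400$&$3000$\\
$11,22$&3&$2\cdot10^4$&$10^5$\\
$13,21,26,28,36,42$&3&$200$&$7000$\\ \hline
\end{tabular}
\end{center}
In each row $\tau_{r_0}<1$, and $\cN_0$ increases with $r$. So $r<r_0$. The first row proves part 2 of Theorem \ref{three}.

\section{The case of degree 2 over $L$}

\subsection{$p=13,15,21,22,26,28,36$ and $42$}
Here $a\in M$ and $a_1=2x\neq0$, so $N(a)\geq\sqrt\ell$. By (\ref{bases}),
\[\cN\leq\sqrt\ell\,N(\Delta(t))N(a)N(\gamma)^{1/2}.\]
A place $j>1$ contributes $h_j^5E$ to this product, where
\[E=(z_1-z_2)^2\,|z_1+z_2|\sqrt{(1-z_1^2)(1-z_2^2)}.\]
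Write $z_{1,2}=\cos(\psi_1\mp\psi_2)$ and $X_i=\sin^2\psi_i$. Then $E^2=64V(X)\prod X_i^2(1-X_i)$, which is at most $432/3125$ by (\ref{jac}). The first place contributes $8xy^2|\gamma|$. On $x+\sqrt2y=3$ we have $8xy^2\leq16$ and $8xy^2|u|^2\leq48$, with equality at $x=1$. Therefore
\[\cN\leq\sqrt\ell\,\bigl(48(w/3)^5+16(w/3)^3h^2\bigr)H^5(432/3125)^{(\mu-1)/2}.\]
Together with (\ref{odl}) this gives the following.
\begin{center}
\begin{tabular}{|c|ccccc|ccc|}\hline
$p$&15&21&22&26&28&13&36&42\\ \hline
$\cN>$&29&123&144&184&21&184&16&123\\
$\cN<$&26&5&98&44&18&262&60&128\\ \hline
\end{tabular}
\end{center}
The first five cases are impossible. For the others we use (\ref{stick}) and the remarks preceding it.
\begin{itemize}
\item If $p=13$, the only norm of an ideal of $L$ in the range is $233\equiv1\pmod4$.
\item If $p=36$, the primes of norm below $60$ have norms $3$, $8$ and $37$. None of $24,27,37$ is the norm of a quadratic discriminant satisfying (\ref{stick}).
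\item If $p=42$, then $\cN=127$, as $2$ is inert in $L$. So $-127$ is a norm from the subfield $\IQ(\sqrt{21})$. Reduction modulo $3$ shows that it is not.
\end{itemize}

\subsection{$p=11$}
Multiply the product above by the square root of the absolute norm of the non-zero integer $t(b-t)=c^2-u^2$. The first place now contributes $8xy^2|\gamma||u^2-c^2|<219$, with maximum near $x=0.6$. The place $j>1$ contributes $h_j^5$ times
\[E\cdot|c_j^2-h_j^2z_1^2|^{1/2}\,|c_j^2-h_j^2z_2^2|^{1/2}.\]
This function is log-concave on each cell cut out by its zero lines. For $j=2,3,4,5$ its maximum is less than $0.219$, $0.387$, $0.278$, $0.124$. The maxima are attained near $(0.90,-0.12)$, $(0.91,-0.53)$, $(0.91,-0.56)$, $(0.72,-0.18)$. Since $H^5<398$, we get $144<\cN<255$. By (\ref{stick}) the relative discriminant is a prime $\mathfrak p$ of norm $199$ or $243$.

By Hilbert reciprocity, a unit of $L$ is then a non-square modulo $\mathfrak p$ exactly when it is negative. Three of the five units $2\cos(2\pi m/11)$ are negative. Modulo a prime above $199$ these five units are $3,7,18,47,123$ in some order, and only $3$ is a non-square. Modulo the Galois invariant prime $(3)$ all five have the same quadratic character. Both cases are contradictory.

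\subsection{The searches for $p=7,9,14,16,18,20,24$ and $30$}
We have $A=b-a$ and $\Delta(t)=A^2-4B$. The positions of the conjugates give $0<a_1<2w$, $|a_j|<2h_j$ for $j>1$, and
\begin{equation}\label{box}
0<B_1-\tfrac14A_1^2<\tfrac12\big(w-\tfrac12a_1\big)^2,\qquad
0<\tfrac14A_j^2-B_j<\big(h_j-\tfrac12|a_j|\big)^2.
\end{equation}
With (\ref{bases}) this implies
\begin{equation}\label{prune}
(2w-a_1)\prod_{j>1}(2h_j-|a_j|)>\sqrt{2\cN/\ell}\geq T,
\end{equation}
with $T$ as in the tables below, where $w$ is also rounded up further. The box containing $a$ has volume less than $36$ times the covolume of $M$. The tables list all of its lattice points for which the left side of (\ref{prune}) exceeds $T$.

To find $B\in O_L$ we project to a plane by
\[\pi(B)=\begin{cases}(B_1-B_3,\;B_2-B_3),&p=7,9,14,18,\\
(B_1-B_4,\;B_2-B_3),&p=16,20,24,\\
(B_1-B_3,\;B_2-B_4),&p=30.\end{cases}\]
The kernel is $\mathbb Z$ in the first line. For $p=16,20,24,30$ it is the ring of integers of $\IQ(\sqrt2)$, $\IQ(\sqrt5)$, $\IQ(\sqrt3)$, $\IQ(\sqrt5)$ respectively. The image $\pi(O_L)$ is a plane lattice, and a basis is given in each heading. Beside each $a$ is an open rectangle which contains $\pi(B)$ by (\ref{box}). A star marks the rectangles that meet the lattice.

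\begin{center}\footnotesize
\begin{tabular}{|ll|ll|}\hline
\multicolumn{4}{|l|}{$p=7$, $w=3.11$, $T=8.8$; basis $(3.049,1.692)$, $(1.692,-1.357)$}\\ \hline
$1$&$(-1.2,3.1)\times(-2.6,-0.4)^*$&$e_1+e_3$&$(-0.8,2.4)\times(-2.1,0.8)^*$\\
$e_1$&$(0,3)\times(-2.2,0.6)^*$&$e_1+e_3-1$&$(-0.1,4.3)\times(0.4,2.4)^*$\\
$e_3$&$(-1.9,2.6)\times(-2.8,-1.4)$&$e_1+e_3+1$&$(-1.5,0)\times(-4.5,-1.6)^*$\\
$1+e_1$&$(0,3)\times(-1,1.6)$&$2e_1+e_3$&$(1.1,2.8)\times(-2.2,1.2)^*$\\
$1-e_3$&$(0.3,5.3)\times(0.4,1.68)$&&\\ \hline
\multicolumn{4}{|l|}{$p=9$, $w=3.09$, $T=5.4$; basis $(3.411,1.185)$, $(1.185,-2.227)$}\\ \hline
$1$&$(-1.5,2.4)\times(-2.7,-0.7)^*$&$-e_7$&$(-0.9,2.8)\times(-0.9,0.6)^*$\\
$e_1$&$(0,2.5)\times(-2.4,0.2)^*$&$1-e_7$&$(-2,-0.1)\times(-3.7,-1.8)$\\
$1+e_1$&$(0,2.1)\times(-2,0.8)$&$1-e_5$&$(-0.1,3.4)\times(1.7,2.5)$\\
$2+e_1$&$(0,1.5)\times(-0.8,0.8)$&$1+e_1-e_7$&$(1.1,2.6)\times(-1.5,0.8)$\\ \hline
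\multicolumn{4}{|l|}{$p=14$, $w=3.05$, $T=3.3$; basis as for $p=7$}\\ \hline
$e_1$&$(0,3.5)\times(-0.1,1.3)$&$e_1+e_5$&$(-0.5,1.1)\times(-0.5,0.5)^*$\\
$e_3$&$(-2,1)\times(-1,-0.1)$&$e_1+e_3+e_5$&$(1.4,3.6)\times(1.7,3.7)$\\
$e_1+e_3$&$(-0.4,1.6)\times(-1.4,0.3)^*$&&\\ \hline
\multicolumn{4}{|l|}{$p=18$, $w=3.04$, $T=3.1$; basis as for $p=9$}\\ \hline
$e_1$&$(0,3.8)\times(-0.5,1.7)^*$&$e_1+e_3$&$(0,2)\times(-1.3,1.3)$\\
$e_3$&$(-1.5,1.6)\times(0.6,1.5)$&$e_1+e_5$&$(-0.6,0.6)\times(-2,-0.7)$\\
$e_5$&$(-0.3,3.1)\times(-0.5,1)^*$&$e_1+e_3+e_5$&$(2.2,3.8)\times(0.8,2.9)^*$\\
$e_7$&$(-0.6,4.1)\times(-1,0.2)^*$&&\\ \hline
\end{tabular}
\end{center}

\begin{center}\footnotesize
\begin{tabular}{|ll|ll|}\hline
\multicolumn{4}{|l|}{$p=16$, $w=3.04$, $T=3$; basis $(3.696,1.531)$, $(1.531,-3.696)$}\\ \hline
$e_1$&$(0,4.4)\times(-0.1,0.8)$&$e_1+e_5$&$(-0.4,1.3)\times(0.2,1.5)$\\
$e_3$&$(-0.6,3.3)\times(-2,-1)$&$e_1+e_3+e_5$&$(1.8,3.6)\times(0.3,2.3)$\\
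$e_7$&$(-0.8,3.9)\times(1.6,2.3)$&$e_1+e_3+e_7$&$(-1.4,-0.6)\times(-0.3,1.7)$\\
$e_1+e_3$&$(0.3,3)\times(-1.1,0.2)$&&\\ \hline
\multicolumn{4}{|l|}{$p=20$, $w=3.03$, $T=4.4$; basis $(3.804,2.351)$, $(2.351,-3.804)$}\\ \hline
$e_3$&$(-0.4,3.6)\times(-2,-1.2)$&$e_3+e_5$&$(0.3,3.6)\times(1.4,3.2)$\\
$e_9$&$(0,4.7)\times(-0.2,0.5)$&$e_1+e_3+e_5$&$(2.4,4.3)\times(0,2.2)$\\
$e_1+e_7$&$(-0.6,1.7)\times(0.4,1.9)$&$e_1+e_3+e_7$&$(0,0.6)\times(-0.6,1.4)$\\
$e_1+e_9$&$(-1,1.2)\times(-0.8,0.7)^*$&&\\ \hline
\multicolumn{4}{|l|}{$p=24$, $w=3.02$, $T=4$; basis $(3.864,1.035)$, $(1.035,3.864)$}\\ \hline
$e_1$&$(0,4.6)\times(-0.1,0.6)$&$e_1+e_3$&$(0.7,3.5)\times(-1.2,0.5)$\\
$e_3$&$(-0.3,3.8)\times(-1.5,-0.7)$&$e_1+e_5$&$(0.2,2)\times(0.2,1.8)$\\
$e_7$&$(-0.8,3.1)\times(-0.2,0.9)^*$&$e_3+e_7$&$(-1.5,0)\times(1.1,3.2)$\\
$e_9$&$(-0.3,3.9)\times(-1,0.1)^*$&$e_5+e_9$&$(-2,-0.1)\times(-1.5,0.3)$\\
$e_{11}$&$(-0.6,4.2)\times(-2.2,-1.5)$&&\\ \hline
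\multicolumn{4}{|l|}{$p=30$, $w=3.02$, $T=7$; basis $(3.295,2.036)$, $(2.036,-3.295)$}\\ \hline
$e_1$&$(0,3.5)\times(-0.2,2.3)^*$&$e_1-e_7$&$(0.5,5.3)\times(-1.6,-0.5)$\\
$e_3$&$(-1.9,0.8)\times(0.8,2.4)$&$e_1+e_{13}$&$(-0.6,2.8)\times(-0.1,2)^*$\\
$e_7$&$(-0.4,4.2)\times(-2,-0.8)$&$e_5+e_7$&$(0.3,2.2)\times(0.8,3.8)$\\
$e_{11}$&$(0,3.8)\times(-1,1)$&$e_7-e_{11}$&$(-2.2,1.6)\times(-0.5,1.9)^*$\\
$e_{13}$&$(-0.8,4)\times(2.9,4.7)$&$e_1+e_3+e_{11}$&$(1.8,3.4)\times(-2.4,-0.8)$\\
$e_1+e_3$&$(0,1.7)\times(-1.1,1.8)$&$e_5+e_7+e_9$&$(1.3,4)\times(-0.8,0.5)$\\ \hline
\end{tabular}
\end{center}

A lattice point in a starred rectangle determines $B$ up to the kernel of $\pi$, and we substitute in (\ref{box}). For example, $p=30$ and $a=e_1$ give $B=e_2+\xi$, where $\xi$ is an integer of $\IQ(\sqrt5)$ with conjugates in $(-0.05,0.1)$ and $(-0.39,-0.2)$. Its norm would be non-zero and of absolute value less than $1$. Carrying out the substitution for each star leaves exactly four solutions:
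\[(a,B)=(b,\,b^2-2),\quad p=7,18;\qquad(a,B)=(1,\,b^2-1),\quad p=7,9.\]
These give the polynomials of Theorem \ref{three}.

\section{The cases of degree 3 and 4 over $L$}

By \S\ref{possible} it remains to exclude $r=3$ for $p=7,9,14,16,18,24,30$, and $r=4$ for $p=7$. Put $Q=\sum_{j>1}(a_j/h_j)^2$.

\subsection{Degree 3: primes of small norm}
Let $hz$ be the real conjugate of $u$ at the first place, so $a_1=2x+hz$ and $a\in c+M$. Inequality (\ref{I}) gives (\ref{A}) below. The second inequality of (\ref{bases}) and Lemma \ref{mob} give (\ref{B}).
\begin{align}
\cN N(\gamma)&\leq\alpha K_1,&K_1&=16x^2y^2R^6,\label{A}\\
\cN N(\gamma)&\leq\beta K_2e^{-Q},&K_2&=4y^2|\gamma|^2|u-hz|^4(1-z^2).\label{B}
\end{align}
Here $\alpha=h^2H^{18}J_3^{\mu-1}$ and $\beta=\ell h^2H^{12}M_{3,1}^{\mu-1}$.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$p$&7&9&14&16&18&24&30\\ \hline
$\cN_0>$&9180&2032&9180&2959&2032&2078&17857\\
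$\alpha<$&7.71&0.170&0.00834&0.00568&0.441&0.00688&0.241\\
$\beta<$&220.7&14.8&&&53.4&7.61&\\
$\nu$&27&12&1.6&4&8.7&1&25\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{nu}
Both (\ref{A}) and (\ref{B}) hold with the left side replaced by $\nu\cN_0$.
\end{lemma}
\pf Let $p=7$ or $9$. The invariant quaternion algebra is ramified at the seven real places, and hence at some finite prime $\mathfrak p$. This prime divides $\gamma$, the reduced discriminant of the order spanned by $1,f,g,fg$; see \cite{MR}. It does not split in the subfields generated by $f$ and by $g$, which are obtained by adjoining the third and the $p$th roots of unity. For $p=7$ this forces $\mathfrak p\mid3$ or $N\mathfrak p\equiv-1\pmod{21}$, so $N(\gamma)\geq27$.

For $p=9$ it forces $\mathfrak p\mid3$ or $N\mathfrak p\equiv-1\pmod9$. The integers $c\pm h$ of $L$ are congruent modulo the prime above $3$. So if $\mathfrak p\mid3$, both factors of $P(c+h)P(c-h)$ are divisible by that prime, and $N(\gamma)\geq9$. Whether $N\mathfrak p$ is $3$, $8$, $9$ or at least $17$, we get $N(\gamma)\eta(N\mathfrak p)\geq12$.

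Let $p=14,16$ or $18$. If $(b^2)$ is not inert in the cubic extension, then $k\Gamma$ has a prime of norm $\ell$ and $\cN>\eta(\ell)\cN_0$. If it is inert, then $v=t/b$ is integral, because $b^2v^2$ is. In that case $\Delta(t)=b^6\Delta(v)$ and $\Delta(\gamma)=b^{12}\Delta(v^2-v)$, so both inequalities (\ref{bases}) improve by at least $\ell^4>\eta(\ell)$. Either way (\ref{bases}) holds with $\eta(\ell)\cN_0$ in place of $\cN$. For $p=18$ we also have $c\pm h\in M$, so $P(c\pm h)\in M$ and $N(\gamma)\geq3$.

Let $p=30$. Then $c+h=e_9$ and $c-h=e_{11}$. At the four places, $e_9$ is the right, right, left and right endpoint of $[c_j-h_j,c_j+h_j]$, and $e_{11}$ is the other endpoint. So the integers $P(e_9)/b$ and $P(e_{11})/b$ of $L$ have negative norm. Since $L(\sqrt{-3})/L$ is unramified at all finite primes, Hilbert reciprocity shows that every unit has norm $+1$. The least norm of a prime of $L$ is $5$, and so $N(\gamma)\geq25$. \eop

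For $p\geq14$ we have $K_1<1.2\cdot10^6$, so (\ref{A}) excludes $p=14,16,30$. For the other four values (\ref{A}) bounds $x$ from below. We then maximise $K_2$ over the remaining range, where the maximum is near $x=2.35$, and (\ref{B}) bounds $Q$.
\begin{center}
\begin{tabular}{|c|cccc|}\hline
$p$&7&9&18&24\\ \hline
$x>$&1&1.6&1.2&2\\
$K_2<$&1470&1330&1060&1010\\
$Q<$&0.27&0&1.2&1.31\\ \hline
\end{tabular}
\end{center}
In particular $p=9$ is excluded.

\subsection{Degree 3: $p=7$}
The only $a\in c+M$ with $1.24<a_1<6.97$ and $Q<0.27$ is $\frac32e_1+e_3$, with $a_1=3.147\ldots$. Under the constraint $2x+hz=a_1$ we have $K_2<1100$, with maximum near $z=-0.55$. Since $220.7\cdot1100<27\cdot9180$, this contradicts Lemma \ref{nu}.

\subsection{Degree 3: $p=24$}
Here $3.77<a_1<6.27$ and $Q<1.31$. For the form $\sum a_j^2$, the lattice $M$ is the orthogonal sum of the hexagonal lattices spanned by $e_7,e_9$ and by $e_3,e_5$, and $e_1=e_7+e_9$. By the Cauchy--Schwarz inequality, the scalar products of $a$ with $e_1,e_3,e_5,e_7,e_9$ lie in
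\[(4.7,15.2),\quad(3.5,15.1),\quad(2.5,13.4),\quad(0,12.1),\quad(-1.6,9.3).\]
This leaves $a-\frac32e_1=e_3$, $e_5$ or $e_3+e_5$. The first two have $Q>2$, and the third has $a_1>6.4$.

\subsection{Degree 3: $p=18$}
The elements of $c+M$ with $2.09<a_1<6.37$ and $Q<1.2$ are $\frac32e_1+e_3+e_5$ and $\frac32e_1+e_3$. For the first, $x>2.835$, $K_2<350$ and $e^{-Q}<\frac12$, against Lemma \ref{nu}.

For the second, $A=-e_3$ and $A^2=3$. At the first place
\[3-3B_1=(x-hz)^2-3y^2\in(2.5,7.9).\]
At the others $0<3-3B_j<a_j^2+3h_j^2$, as the second symmetric function of three numbers in $(-1,1)$ exceeds $-1$. Thus
\[B\in(-1.64,0.17)\times(-0.78,1)\times(-1.82,1),\]
and $B=0$. A real cubic has discriminant at most $\frac4{27}(A^2-3B)^3$, so $\Delta(t)_j\leq4$ for $j=2,3$. Also $|\Delta(t)_1|=4y^2|u-hz|^4<95$. Hence $\ell N(\Delta(t))<4560<\eta(3)\cN_0$, contradicting the proof of Lemma \ref{nu}.

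\subsection{Degree 4: $p=7$}
Here $\cN_0>4.41\cdot10^6$, and (\ref{I}) gives $x>1.9$. Multiply the second inequality of (\ref{bases}) by $N(\gamma)^{1/2}$ and apply Lemma \ref{mob} with exponent $\frac12$. We obtain $\cN\leq h^4H^{16}16^{-2}K_3e^{-7Q/8}$, where
\[K_3=4y^2|\gamma|\,(z_1-z_2)^2\prod_{i=1}^2|u-hz_i|^4\sqrt{1-z_i^2}.\]
So $K_3e^{-7Q/8}>6330$. Since $x-h>y$, the function $\log|u-hz|$ is concave and decreasing in $z$. In particular $K_3$ is log-concave in $(z_1,z_2)$ for $z_1<z_2$. On the region of Corollary \ref{region} we find $K_3<7900$, with maximum near $(x,z_1,z_2)=(2.36,-0.83,0.33)$. For $x\geq2.5$ we find $K_3<7400$.

Thus $Q<0.26$ and $2.29<a_1<7.73$. The only such $a\in O_L$ is $2e_1+e_3+1$, which has $a_1>5$ and $Q>0.196$. This requires $K_3>7500$, so $x<2.5$ and $z_1+z_2>0$. By concavity $|u-hz_1||u-hz_2|\leq|u|^2$. As $M_{2,1/2}=1$, it follows that $K_3\leq4y^2|\gamma||u|^8<7000$, a contradiction.

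\section{Finding the groups}

It remains to show that the groups of types I and II have infinite covolume. Take vectors $v_1,\dots,v_4$ with $(v_i,v_i)=2$, $(v_1,v_2)=-b$ and
\[\begin{array}{ll}
(v_2,v_3)=(v_2,v_4)=-1&\text{for type I},\\
(v_2,v_3)=(v_3,v_4)=(v_4,v_1)=-1&\text{for type II},
\end{array}\]
all other products being zero. The Gram determinants are $8-4b^2$ and $-(b-1)(3b+5)$. Both are negative, and the span of $v_2,v_3,v_4$ is positive definite, so the signature is $(3,1)$. The $v_i$ are therefore the normals of a Coxeter polyhedron in $\IH^3$ with four faces \cite[Theorem 2.1]{Vi}. As $p\geq7$, the span of $v_1,v_2,v_3$ is indefinite. So one vertex is hyperideal, and the discrete group generated by the four reflections has infinite covolume.

Let $v=v_2+v_4$ for type I and $v=v_4$ for type II. This is a root of the reflection group with $(v,v_3)=-1$. Let $f'$ be the product of the reflections in $v_3$ and $v$, and $g'$ the product of those in $v_1$ and $v_2$. They are primitive rotations of orders $3$ and $p$. Up to sign, their parameter $u=x+iy$ is $h$ times the hyperbolic cosine of the complex distance between their axes. In an orthonormal frame along the common perpendicular one reads off
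\[2|x|=|(v_3,v_1)(v,v_2)-(v_3,v_2)(v,v_1)|,\qquad4y^2=-\det\operatorname{Gram}(v_1,v_2,v_3,v).\]
For type I this gives $2|x|=b$ and $y^2=b^2-2$. For type II it gives $2|x|=1$ and $4y^2=(b-1)(3b+5)$. These are the parameters found by the search. Hence $\Gamma$ is conjugate in $Isom(\IH^3)$ to $\langle f',g'\rangle$ and has infinite covolume. This proves Theorem \ref{three}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Suppose $p\geq7$. The results listed in the introduction exclude $q=4$ and $q=5$. They give $p\in\{8,10,12\}$ if $q=2$, and $p=q\in\{8,10,12\}$ if $q\geq6$. Let $q=3$. By \S\ref{real}, $\gamma$ is not real. A lattice in $PSL(2,\IC)$ is not virtually free, so it is not a free product of finite groups. Theorem \ref{three} now gives $p\in\{8,10,12\}$. Finally, the orders $2,\dots,6$ occur by \cite{MSY}, and $8,10,12$ occur by \cite{MM2}. \eop

\end{document}
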